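\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title[The ``good'' Boussinesq equation on the half-line]
{The ``good'' Boussinesq equation on the half-line: global solutions and the Dirichlet-to-Neumann map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ``good'' Boussinesq equation on the half-line with $u(0,t)$ and $u_x(0,t)$ prescribed. The boundary data need not decay, and $u(0,t)$ may have any amplitude below the instability threshold of constant states; only $u_x(0,t)$ and the time derivatives of the data must be small. For small localized initial data, we prove that the solution is global. We also determine the two unknown boundary values. Up to an exponentially small error, they solve an explicit closed system and depend on the past with exponentially fading memory. As a consequence, periodic forcing produces an asymptotically periodic solution.
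\end{abstract}

\maketitle

\noindent
{\small{\sc AMS Subject Classification (2020)}: 35G31, 35B40, 37K15.}

\noindent
{\small{\sc Keywords}: Unified transform method, Dirichlet-to-Neumann map, global existence, time-periodic boundary data.}

\section{Introduction}

The equation
\begin{align}\label{good}
u_{tt} = u_{xx} - (u^2)_{xx} - u_{xxxx}
\end{align}
is the linearly well-posed, or ``good'', relative of the water wave model introduced by Boussinesq in 1872 \cite{B}. It describes a nonlinear string and has a third-order Lax operator \cite{Z}. Its energy is indefinite, and smooth solutions can blow up in finite time \cite{KL,S}. Replacing $u$ by $3u(\sqrt{12}\,x,2\sqrt{12}\,t)$, we write \eqref{good} as the system
\begin{align}\label{sys}
u_t=v_x,\qquad v_t=\Pi_x,\qquad \Pi:=4u-\tfrac13u_{xx}-\tfrac43u^2 .
\end{align}

On the half-line $x>0$, a well-posed problem prescribes two boundary values; see \cite{X,HM,CT,AM} for the well-posedness theory. Fokas's unified transform method \cite{F1997} requires four. Charlier and Lenells \cite{CL} recently applied this method to the system satisfied by $U=u-\frac32$, for solutions with $U\to0$ as $x\to\infty$. Assuming that a solution exists on a finite time interval, they recover it from a $3\times3$ Riemann-Hilbert problem built from the initial data and the four functions $u,u_x,u_{xx},v$ at $x=0$. This leaves three questions. Does the solution exist for all time? What are the two boundary values that cannot be prescribed? How do they behave as $t\to\infty$?

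The second question asks for the Dirichlet-to-Neumann map, which is the main obstacle in the unified transform method. For equations with $2\times2$ Lax pairs, the global relation has been converted into nonlinear Volterra systems for the unknown boundary values \cite{BFS,F2005,TF,FL}, but these systems do not readily give information at large times. For the nonlinear Schr\"odinger equation, decay of the Neumann value for decaying data is obtained in \cite{AK}. For periodic data, wave tank experiments \cite{BPS} suggest that the response becomes periodic; see also \cite{BF}. This has been verified to low orders of perturbation theory \cite{LF2012,BL}, for linear equations \cite{MMH}, with damping \cite{BSZ}, and on a bounded interval \cite{UZ}. In \cite{LF2015}, it is an assumption from which the limit is computed. We know of no previous result on these questions for a Boussinesq equation with non-decaying boundary data.

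In this paper, we answer all three questions for solutions of \eqref{good} that decay as $x\to\infty$, and for a class of boundary data that requires neither decay, nor periodicity, nor small amplitude. There are three theorems:
\begin{enumerate}[$-$]
\item Theorem \ref{globalth} shows that the solution is global and that the unknown boundary values stay bounded.
\item Theorem \ref{DNth} constructs the Dirichlet-to-Neumann map for all times and shows that it has exponentially fading memory.
\item Theorem \ref{interiorth} shows that the solution also forgets its past on every bounded $x$-interval. Asymptotic periodicity follows (Corollary \ref{percor}).
\end{enumerate}

The proofs have two parts. At the boundary, we follow a Weyl function of the Lax operator through its Riccati equation in $t$; this evolution is classical, see \cite{SSR,LF2015}. As in \cite{BFS,F2005,FL}, we extract the unknown boundary values from the global relation by contour integration. The new point is that the contour can be moved to a region where the Riccati equation is uniformly damped. The result is a dissipative system for the boundary values, although \eqref{good} has no dissipation.

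In the interior, the energy may grow without bound, so small-energy arguments do not apply. We use instead the Miura transformation \cite{FG,CLMiura}, whose boundary values are controlled by the first part. For related uses of Miura maps and of the modified equation on the line, see \cite{KPST,G}. We then apply the test function method \cite{MP}, a Kato-type smoothing identity \cite{K}, and a Carleman estimate of standard type \cite{I}.

\section{Main results}

Let $\R_+=[0,\infty)$ and $H^\infty=\bigcap_jH^j(\R_+)$. We consider \eqref{sys} for $x\geq0$, $t\geq0$, with
\begin{align}\label{data}
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\qquad u(0,t)=g_0(t),\quad u_x(0,t)=g_1(t).
\end{align}
All data are real. A constant state $u$ is linearly unstable when $u>\frac32$, and for $u<\frac32$ its sound speed is $2\sqrt{1-2u/3}$. We fix $a>0$ and a compact interval $J\subset(-\infty,\frac32)$ with $0$ in its interior. Unless stated otherwise, constants depend only on $a$ and $J$.

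\subsection{Global existence}

\begin{assumption}[Boundary data]\label{bdass}
The pair $g=(g_0,g_1)$ belongs to
$$
\mathcal G_\epsilon:=\big\{g\in C^\infty(\R;\R^2)\;\big|\; g_0(\R)\subset J,\ \ |g_0'|+|g_1|+|g_1'|\leq\epsilon\text{ on }\R\big\}.
$$
\end{assumption}

The values of $g$ for $t<0$ do not affect the solution and are included for convenience.

\begin{assumption}[Initial data]\label{inass}
The functions $u_0,v_0\in H^\infty$ are compatible with $g$ to all orders at $x=t=0$, and
$$\|e^{ax}u_0\|_{H^4}+\|e^{ax}v_0\|_{H^3}+\|g\|_{C^3([0,1])}\leq\epsilon.$$
\end{assumption}

Assumption \ref{inass} holds, for example, if $u_0=v_0=0$ and $g=0$ for $t\leq1$. Assumption \ref{bdass} then allows $g_1=0$ and $g_0(t)=A\sin\Omega t$ for large $t$, for any $0<A\leq A_0<\frac32$, provided that $A\Omega$ is small in terms of $A_0$.

Put $V(u):=2(1-\frac23u)^{3/2}-2$. We record the unknown boundary values as $h=(h_0,h_1)$, where
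\begin{align}\label{hdef}
h_0(t):=v(0,t)-V(g_0(t)),\qquad h_1(t):=u_{xx}(0,t).
\end{align}

\begin{theorem}[Global existence]\label{globalth}
There are $\epsilon_0,C>0$ such that, if Assumptions \ref{bdass} and \ref{inass} hold with $\epsilon\leq\epsilon_0$, then \eqref{sys}, \eqref{data} has a unique solution $u,v\in C^\infty([0,\infty);H^\infty)$, and $|h(t)|\leq C\epsilon$ for all $t\geq0$.
\end{theorem}

The function $v-V(u)$ is the Riemann invariant of the incoming waves in the dispersionless limit. Thus it stays small at the boundary for all time, whatever happens to the outgoing waves in the interior.

\subsection{The Dirichlet-to-Neumann map}\label{DNsubsec}
We now define a closed system for $h$. Let
$$\mu(t):=\sqrt{1-\tfrac23g_0(t)},$$
so that $V(g_0)=2\mu^3-2$ and $\mu$ lies in an interval $[\mu_-,\mu_+]\subset(0,\infty)$ determined by $J$, with $\mu_-<1<\mu_+$.

\subsubsection{The Riccati system}
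The spectral parameter is $\sigma\in\C\setminus(-\infty,-2\mu^{3/2}]$. The roots of
$$P(n):=n^3-3\mu^2n+2\mu^3-\sigma^2$$
are
\begin{align}\label{roots}
k=2\mu\cos\beta,\quad k_\pm=2\mu\cos(\beta\pm\tfrac{2\pi}3),\qquad\text{where }\ \sigma=2\mu^{3/2}\cos\tfrac{3\beta}2,\quad 0\leq\re\beta<\tfrac{2\pi}3 .
\end{align}
The root $k=k(\sigma,\mu)$ is analytic in $\sigma$. We set
$$\nu_\pm=k-k_\pm,\qquad c_\pm=k+k_\pm,\qquad s_\pm=\nu_\pm c_\pm,\qquad z_\pm=\nu_\pm-\sqrt3\,c_\pm .$$
With $\langle y\rangle=\sqrt{1+y^2}$ and a small constant $d>0$ fixed in Lemma \ref{rootlemma}, define the contours
$$\Gamma_1=\{\re\sigma=-d\langle\im\sigma\rangle^{1/3}\},\qquad\Gamma_2=\{\re\sigma=-2d\langle\im\sigma\rangle\},$$
both oriented downward. Given $g\in\mathcal G_\epsilon$ and a small continuous $h:\R\to\R^2$, consider the system
\begin{align}\label{ric}
\begin{cases}
n_t=P(n)-nr+\frac13g_1+h_0,\\[2pt]
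r_t=nP(n)-r^2-3\mu^2r+n(g_1+h_0)+\frac13h_1+g_0',
\end{cases}
\end{align}
with $\mu=\mu(t)$. For $\sigma\in\Gamma_2$, it has exactly one solution $(n^\flat,r^\flat)$ that stays close to $(k(\sigma,\mu(t)),0)$ for all $t\in\R$; see Lemma \ref{riclemma}.

\subsubsection{The closed system}
Fix $t$, and evaluate $\mu,k,\nu_\pm,c_\pm,s_\pm,z_\pm$ at this time. As functions of an earlier time $t'$, define $r=r^\flat(t')$ and
\begin{align}\label{hats}
\hat u=g_0(t')-g_0(t),\quad \hat v=V(g_0(t'))-V(g_0(t))+h_0(t'),\quad \hat p=n^\flat(t')-k,\quad W=k\hat p+\tfrac23\hat u,
\end{align}
as well as
\begin{align}\label{Ndef}
\begin{split}
N_1&=\hat p\,(3W-r+\hat p^2),\\
N_2&=6k\hat pW+r(2\hat u-r)+\hat p^2(4k\hat p+\hat p^2+2\hat u-3\mu^2)+\hat p\,(g_1+\hat v),
\end{split}
\end{align}
and $R_\pm=N_2-(k+c_\pm)N_1$. For $j=0,1$, let
\begin{align}\label{Qdef}
Q_j(t)=\frac{\sqrt3}{2\pi i}\sum_\pm\int_{\Gamma_2}\int_0^\infty\nu_\pm^j\,e^{s_\pm\tau}R_\pm(t-\tau)\,d\tau\,dz_\pm .
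\end{align}
Finally, let $\mathcal D_\mu=(12\mu^2+2\sqrt3\,\partial_t)^{1/2}$, that is,
$$
(\mathcal D_\mu A)(t)=\int_0^\infty\frac{e^{-2\sqrt3\mu^2\tau}}{\sqrt{2\sqrt3\,\pi\tau}}\,\big(2\sqrt3\,A'+12\mu^2A\big)(t-\tau)\,d\tau .
$$
The closed system is $h=\mathcal F[g,h]$, where
\begin{align}\label{closed}
\mathcal F[g,h]:=-\Big(\tfrac1{\sqrt3}\big(g_1+\mathcal D_\mu\hat u+Q_0\big),\ \ \sqrt3\,g_0'+\mathcal D_\mu g_1+Q_1\Big).
\end{align}

\subsubsection{Statement of the second theorem}
For a constant $\gamma>0$, also fixed in Lemma \ref{rootlemma}, we measure the past of a function by
$$[f]_t:=\sup_{t'\leq t}e^{-\gamma(t-t')}|f(t')|,\qquad [f]^1_t:=[f]_t+[f']_t .$$

\begin{theorem}[The Dirichlet-to-Neumann map]\label{DNth}
There are $\delta_0,\epsilon_0,C>0$ such that the following hold for $\epsilon\leq\epsilon_0$.
\begin{enumerate}[$(i)$]
\item For each $g\in\mathcal G_\epsilon$, the equation $h=\mathcal F[g,h]$ has exactly one continuous solution $h=:\Lambda g$ with $|h|\leq\delta_0$ on $\R$. Iteration from $h=0$ converges to it uniformly on $\R$, and $|\Lambda g|\leq C\epsilon$.
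\item The map $\Lambda$ commutes with time translations, $\Lambda0=0$, and
$$|\Lambda g(t)-\Lambda\tilde g(t)|\leq C[g-\tilde g]^1_t,\qquad g,\tilde g\in\mathcal G_\epsilon,\ t\in\R.$$
\item The boundary values \eqref{hdef} of the solution in Theorem \ref{globalth} satisfy
$$|h(t)-\Lambda g(t)|\leq C\epsilon e^{-\gamma t},\qquad t\geq0.$$
\end{enumerate}
\end{theorem}

\subsection{Long-time behavior}

\begin{theorem}[Loss of memory in the interior]\label{interiorth}
For each $X>0$, there are $C_X,\theta_X>0$ with the following property. Let $u,\tilde u$ be two solutions as in Theorem \ref{globalth}, with boundary data $g,\tilde g$, and let $t_*\geq0$. Put $\Delta(t):=[g-\tilde g(\cdot+t_*)]^1_t+e^{-\gamma t}$. Then
$$\int_t^{t+1}\sup_{0\leq x\leq X}|u(x,t')-\tilde u(x,t'+t_*)|^2\,dt'\leq C_X\,\Delta(t+3)^{\theta_X},\qquad t\geq3.$$
\end{theorem}

\begin{corollary}[Periodic, almost periodic, and decaying data]\label{percor}
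Let $u,v$ be as in Theorem \ref{globalth}.
\begin{enumerate}[$(i)$]
\item If $g$ agrees for large $t$ with a function $g^{\rm per}$ of period $\tau_0$, then $v(0,t)$ and $u_{xx}(0,t)$ differ by $O(e^{-\gamma t})$ from functions of period $\tau_0$. Moreover, there is a $\tau_0$-periodic distributional solution $u^{\rm per}$ of $u_{tt}=\Pi_{xx}$ on $x>0$ such that, for each $X>0$,
$$\int_t^{t+1}\sup_{0\leq x\leq X}|u-u^{\rm per}|^2\,dt'=O(e^{-\gamma\theta_Xt}).$$
These limits depend only on $g^{\rm per}$.
\item If $g$ agrees for large $t$ with some $\tilde g\in\mathcal G_\epsilon$ such that $\tilde g$ and $\tilde g'$ are almost periodic, then $v(0,t)$ and $u_{xx}(0,t)$ differ by $O(e^{-\gamma t})$ from almost periodic functions.
\item If $|g|+|g'|=O(t^{-N})$ as $t\to\infty$ for some $N>0$, then $|v(0,t)|+|u_{xx}(0,t)|=O(t^{-N})$.
\end{enumerate}
\end{corollary}

\begin{remark}
The proofs use that the sound speed is positive. They do not cover the case $U\to0$ of \cite{CL}, where it vanishes at infinity. Nor do they cover large initial data, or boundary data that are both large and fast.
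\end{remark}

\section{Spectral analysis}

From now on, Assumptions \ref{bdass} and \ref{inass} are in force and $\epsilon$ is small.

\subsection{Preliminaries}

\begin{lemma}[Local existence]\label{locallemma}
There is a unique maximal solution $u,v\in C^\infty([0,T);H^\infty)$ of \eqref{sys}, \eqref{data}. If $T<\infty$, then $\|u(t)\|_{L^\infty}$ is unbounded on $[0,T)$. Moreover, $T>1$ and $|h|\leq C\epsilon$ on $[0,1]$.
\end{lemma}
\begin{proof}
Write $u=w+(g_0+xg_1)\vartheta(x)$, where $\vartheta$ is a cutoff equal to $1$ near $0$. Then $w_{tt}+\mathcal Aw=f(t,w)$, where $\mathcal A=\frac13\partial_x^4-4\partial_x^2$ is self-adjoint and nonnegative on $H^4\cap H_0^2$. The linear equation generates a group on $H^2_0\times L^2$, and $f:\R\times H_0^2\to L^2$ is smooth and Lipschitz in $w$ on bounded sets. The contraction principle gives a unique maximal solution. It continues as long as $\|u\|_{L^\infty}$ is bounded, by Gronwall's inequality and the bound $\|(u^2)_{xx}\|_{L^2}\leq C\|u\|_{L^\infty}\|u\|_{H^2}$.

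By compatibility, the initial values of all $\partial_t^jw$ lie in $H_0^2$. These derivatives solve linear equations in the same space and on the same interval. Spatial regularity then follows inductively from $\mathcal Aw=f-w_{tt}$. We set $v=v_0+\int_0^t\Pi_x\,dt'$. For small $\epsilon$, the energy estimates for $w$ and $w_t$ give $\|u\|_{H^4}+\|v\|_{H^1}\leq C\epsilon$ on $[0,1]$.
\end{proof}

We extend the function $h$ in \eqref{hdef} by $h(t)=h(0)$ for $t<0$.

Let $U=u-\frac32$ and $\lambda=\sigma^2-2$. By \eqref{sys}, the two operators in each of the following pairs commute (see \cite{Z,CL}):
\begin{align}
&\psi_{xxx}+2U\psi_x+(u_x+v)\psi=\lambda\psi, &&\psi_t=\psi_{xx}+\tfrac43u\psi,\label{laxpsi}\\
&\chi_{xxx}+2U\chi_x+(u_x-v)\chi=-\lambda\chi, &&\chi_t=-\chi_{xx}-\tfrac43u\chi.\label{laxchi}
\end{align}
Hence a solution of the $x$-part at $t=0$ extends uniquely to a solution of the pair on $\R_+\times[0,T)$. Where $\chi\neq0$, the function $n=-\chi_x/\chi$ satisfies
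\begin{align}\label{neq}
n_{xx}=3nn_x-n^3-2Un+u_x-v+\lambda,\qquad n_t=(n^2-n_x+\tfrac43u)_x .
\end{align}
Use the first equation to eliminate $n_{xx}$ from the second, differentiate the result in $x$, and eliminate $n_{xx}$ again. At $x=0$, where $2U=-3\mu^2$, this shows that $n$ and $r=n_x$ solve \eqref{ric}.

\subsection{The roots $k$ and $k_\pm$}
Let $D_1$ be the closed region to the right of $\Gamma_1$, and $D_2$ the closed region between $\Gamma_2$ and $\Gamma_1$. Put
$$K:=\langle|\sigma|\rangle^{2/3},\qquad\Theta(\sigma):=\min_{\mu_-\leq\mu\leq\mu_+}\min_\pm\,(-\re s_\pm).$$

\begin{lemma}[Properties of the roots]\label{rootlemma}
There are $d>0$ and $\gamma\in(0,\mu_-^2]$ such that, uniformly for $\mu\in[\mu_-,\mu_+]$:
\begin{enumerate}[$(a)$]
\item On $D_1\cup D_2$, we have $\re\beta<\frac{5\pi}{12}$, $|k+\mu|\asymp K$, and $\partial_\mu k=2\mu/(k+\mu)$.
\item On $D_1$, we have $\re\nu_\pm\geq-a/2$.
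\item On $D_2$, we have $|k_+-k_-|\asymp K$ and $\partial_\mu k_\pm=O(K^{-1})$. The functions $\partial_\sigma z_\pm$ and $\partial_\mu\partial_\sigma z_\pm$ are $O(K^{-1/2})$.
\item $\Theta\geq4\gamma K$ on $D_2$, and $\Theta\geq4\gamma K^2$ on $\Gamma_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\beta=\theta+i\rho$. Then $K\asymp\cosh\rho$, $\re\sigma=2\mu^{3/2}\cos\frac{3\theta}2\cosh\frac{3\rho}2$, and
$$\re\nu_\pm=2\sqrt3\,\mu\sin(\tfrac\pi3\pm\theta)\cosh\rho,\qquad\re s_\pm=2\sqrt3\,\mu^2\sin(\tfrac{2\pi}3\pm2\theta)\cosh2\rho .$$
Thus $\theta\leq\frac\pi3$ when $\re\sigma\geq0$, while $\theta-\frac\pi3\asymp|\re\sigma|K^{-3/2}$ when $\re\sigma<0$. In particular, $\theta-\frac\pi3\asymp d/K$ on $\Gamma_1$ and $\theta-\frac\pi3\asymp d$ on $\Gamma_2$, with constants independent of $d$. Taking first $d$ and then $\gamma$ small gives $(b)$, $(d)$, and the bound on $\re\beta$.

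Each root $y$ of $P$ satisfies $\partial_\mu y=2\mu/(y+\mu)$ and $\partial_\sigma y=2\sigma/(3y^2-3\mu^2)$. The roots are distinct and different from $\pm\mu$ unless $\sigma^2\in\{0,4\mu^3\}$, which does not happen on $D_2$. For large $\sigma$, they are asymptotic to the three cube roots of $\sigma^2$. Since also $\re k>0$ on $D_1\cup D_2$, the remaining claims follow.
\end{proof}

\subsection{The eigenfunction $\chi$}
In this subsection, the roots are evaluated at $\mu=1$, so that $\lambda=k^3-3k$. We invert $\partial_x^2-3k\partial_x+3(k^2-1)=(\partial_x-\nu_+)(\partial_x-\nu_-)$ by
$$\mathsf Tf(x)=\int_0^\infty\mathsf K(y)f(x+y)\,dy,\qquad\mathsf K(y)=\frac{e^{-\nu_-y}-e^{-\nu_+y}}{\nu_+-\nu_-}.$$
The kernel is symmetric in $\nu_\pm$ and therefore analytic in $\sigma$.

\begin{lemma}[The eigenfunction at $t=0$]\label{jostlemma}
For $\sigma\in D_1$, the $x$-part of \eqref{laxchi} at $t=0$ has a solution $e^{-kx}\phi(x,\sigma)$, continuous in $\sigma\in D_1$ and analytic in the interior, such that
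$$|\phi-1|+K|\phi_x|+|\phi_{xx}|\leq C\epsilon e^{-ax}.$$
\end{lemma}
\begin{proof}
It suffices to solve
$$\phi=1-\int_x^\infty\mathsf Tf\,dx',\qquad f=(2ku_0-u_0'+v_0)\phi-2u_0\phi_x.$$
We claim that
$$K^2|\mathsf Tf|+K|(\mathsf Tf)_x|\leq Ce^{-ax}\sup_{x'\geq0}e^{ax'}(|f|+|f_x|)(x').$$
For bounded $\sigma$, this follows from Lemma \ref{rootlemma}$(b)$. For large $\sigma$, we have $|\nu_\pm|\asymp|\nu_+-\nu_-|\asymp K$. Hence $\mathsf K=O(K^{-1}e^{ay/2})$, and $\mathsf K$ has a primitive that is $O(K^{-2}e^{ay/2})$. The claim follows from $(\mathsf Tf)_x=\mathsf Tf_x$ and an integration by parts.

Now $|f|+|f_x|\leq C\epsilon Ke^{-ax}\sup(|\phi|+K|\phi_x|+|\phi_{xx}|)$. So the Neumann series converges, uniformly in $\sigma$, with the stated bound.
\end{proof}

Let $\chi(x,t,\sigma)$ be the solution of \eqref{laxchi} equal to $e^{-kx}\phi$ at $t=0$. Real $\sigma>0$ corresponds to $k>1$, and then $\re\nu_\pm>0$.

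\begin{lemma}[Persistence of decay]\label{decaylemma}
Let $T'<T$, $\sigma>0$, and $n=-\chi_x/\chi$.
\begin{enumerate}[$(a)$]
\item There is $X_0$ such that $\chi\neq0$ on $[X_0,\infty)\times[0,T']$ and $n-k\in C^1([0,T'];H^2(X_0,\infty))$.
\item There is $C'$, depending on the solution and on $T'$, such that for all large $\sigma$ we have $\chi\neq0$ and $k|n-k|+|n_x|\leq C'$ on $\R_+\times[0,T']$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $k+p$ solves the first equation in \eqref{neq} if
$$p=\mathsf T\big(3pp_x-3kp^2-p^3-2u(k+p)+u_x-v\big).$$
The norm of $\mathsf T:L^2(X_0,\infty)\to H^2(X_0,\infty)$ is independent of $X_0$, and the tails of $u$ and $v$ are small uniformly for $t\leq T'$. So for large $X_0$, this is a contraction on a small ball of $H^2(X_0,\infty)$. For large $k$, we have $\|\mathsf K\|_{L^1}\leq Ck^{-2}$ and $\|\mathsf K'\|_{L^1}\leq Ck^{-1}$. We may then take $X_0=0$ and contract on a ball $\sup(k|p|+|p_x|)\leq C'$ of $C^1$ functions vanishing at infinity. In both cases $p$ depends smoothly on $t$.

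The function $\chi_0=\exp(-\int_{X_0}^x(k+p)\,dx')$ solves the $x$-part of \eqref{laxchi}. Fix $k'$ with $\max\re k_\pm<k'<k$. The coefficients of the equation tend to constants, and exponential dichotomies persist under small perturbations \cite[Lecture 4]{C}. Hence the solutions that are $O(e^{-k'x})$ form a one-dimensional space, spanned by $\chi_0$. The function $(\partial_t+\partial_x^2+\frac43u)\chi_0$ solves the same equation and is $O((1+x)\chi_0)$, so it is a multiple of $\chi_0$. Therefore a nonzero $t$-dependent multiple of $\chi_0$ solves both parts of \eqref{laxchi} and agrees with $\chi$ at $t=0$. It equals $\chi$, and so $n=k+p$.
\end{proof}

\subsection{The Riccati system}
In this subsection, $h:\R\to\R^2$ is any continuous function with $|h|\leq\delta$, where $\epsilon\leq\delta\leq\delta_0$ and $\delta_0$ is small. Freeze $\mu$ at a time $t$, and define $\hat u,\hat v,\hat p,N_1,N_2$ by \eqref{hats}--\eqref{Ndef} for an arbitrary solution of \eqref{ric}. Expanding \eqref{ric} gives the exact equations
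\begin{align}\label{frozen}
\begin{split}
\partial_{t'}\hat p&=3(k^2-\mu^2)\hat p-kr+2k\hat u+\tfrac13g_1+\hat v+N_1,\\
\partial_{t'}r&=3k(k^2-\mu^2)\hat p-3\mu^2r+2k^2\hat u+k(g_1+\hat v)+\tfrac13h_1+g_0'+N_2 .
\end{split}
\end{align}
Since $k^2-kc_\pm+c_\pm^2=3\mu^2$ and $\nu_\pm=2k-c_\pm$, the combinations $G_\pm:=r-(k+c_\pm)\hat p-\hat u$ satisfy
\begin{align}\label{Geq}
\partial_{t'}G_\pm=s_\pm G_\pm+f_\pm+R_\pm,\qquad f_\pm:=-c_\pm^2\hat u-c_\pm\hat v+\tfrac13\nu_\pm g_1+\tfrac13h_1 .
\end{align}

To solve \eqref{ric}, we let $\mu=\mu(t)$ vary and use the variables
$$p:=n-k(\sigma,\mu(t)),\qquad F_\pm:=r-(k+c_\pm)p,\qquad F:=(F_+,F_-).$$
On $D_2$, we have $|F|\asymp K|p|+|r|$ by Lemma \ref{rootlemma}$(c)$.

\begin{lemma}[Stability on $D_2$]\label{riclemma}
There is $\delta_1>0$ such that the following hold for $\sigma\in D_2$.
\begin{enumerate}[$(a)$]
\item The system \eqref{ric} has exactly one solution on $\R$ with $|F|\leq\delta_1$. This solution $F^\flat$ satisfies $|F^\flat|\leq C\delta K/\Theta$. It is continuous on $D_2$ and analytic in the interior, and $F^\flat(t)$ depends only on the values of $g,h$ up to time $t$.
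\item The solutions for two choices $(g,h)$ and $(\tilde g,\tilde h)$ satisfy
$$[F^\flat-\tilde F^\flat]_t\leq CK\Theta^{-1}\big([g-\tilde g]^1_t+[h-\tilde h]_t\big).$$
\item Any solution with $|F(0)-F^\flat(0)|\leq\delta_1$ exists for $t\geq0$, and
$$|F(t)-F^\flat(t)|\leq e^{-\gamma Kt}|F(0)-F^\flat(0)|.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathbf b=(g_0',g_1,h_0,h_1)$. Evaluate \eqref{frozen} at $t'=t$, where $\hat u=0$ and $\hat v=h_0$, and add the terms caused by the time dependence of the roots. These are controlled by $\partial_tk=-\frac23g_0'/(k+\mu)$ and $\partial_tk_\pm=O(|g_0'|/K)$. We obtain
$$\partial_tF_\pm=s_\pm F_\pm+\mathsf B_\pm\cdot\mathbf b+\mathsf N_\pm(F,\mathbf b).$$
Here $\mathsf N_\pm$ is a polynomial whose monomials have degree at least two and contain a factor $F_+$ or $F_-$. By Lemma \ref{rootlemma}, its coefficients and $K^{-1}\mathsf B_\pm$ are bounded together with their $\mu$-derivatives. Also $\partial_\mu s_\pm=O(1)$.

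Consider the integral equation
$$F_\pm(t)=\int_{-\infty}^te^{\int_{t'}^ts_\pm}\,(\mathsf B_\pm\cdot\mathbf b+\mathsf N_\pm)(t')\,dt'.$$
On the ball $|F|\leq\delta_1$, its right-hand side is bounded by $C(K\delta+(\delta+\delta_1)\sup|F|)/\Theta$ and has Lipschitz constant $C(\delta+\delta_1)/\Theta$. Since $\Theta\geq4\gamma K$, the contraction principle gives $(a)$. Subtracting two equations gives
$$[F^\flat-\tilde F^\flat]_t\leq\frac{C}{\Theta-\gamma}\Big(K[g-\tilde g]^1_t+K[h-\tilde h]_t+\delta[F^\flat-\tilde F^\flat]_t\Big),$$
which proves $(b)$. Part $(c)$ follows from $\partial_t|F-F^\flat|\leq(-\Theta+C\delta+C\delta_1)|F-F^\flat|$.
\end{proof}

\subsection{The global relation}
Let $h$ again be given by \eqref{hdef}, and let $n=-\chi_x/\chi$ and $r=n_x$ be evaluated at $x=0$. For positive $\sigma$, the system \eqref{ric} is unstable. The next proposition says that this particular solution nevertheless stays small in all of $D_1$.

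\begin{proposition}[Global relation]\label{globalrel}
Suppose $T'<T$ and $|h|\leq\delta$ on $(-\infty,T']$, where $\epsilon\leq\delta\leq\delta_0$. For $t\in[0,T']$, the function $\chi(0,t,\cdot)$ has no zeros in $D_1$, and
\begin{align}
K|p|+|r|&\leq C\delta, &&\sigma\in D_1,\label{GR1}\\
K|n-n^\flat|+|r-r^\flat|&\leq C\epsilon e^{-\gamma Kt}, &&\sigma\in\Gamma_1.\label{GR2}
\end{align}
The constant $C$ does not depend on $T'$ or $\delta$.
\end{proposition}
\begin{proof}
By Lemma \ref{jostlemma} and $|g_0(0)|\leq\epsilon$, we have $K|p|+|r|\leq C\epsilon$ on $D_1$ at $t=0$. Since $|h|\leq C\epsilon$ for $t\leq0$, we also have $|F^\flat(0)|\leq C\epsilon$. For $\sigma\in\Gamma_1$, Lemma \ref{riclemma} now gives \eqref{GR1} and \eqref{GR2}. Here $\chi(0,t)$ cannot vanish, because $\chi_t/\chi=r-n^2-\frac43g_0$ stays bounded.

Suppose the first two claims hold at time $t_0$, and let $t\in[t_0,t_0+1]\cap[0,T']$. With $k=k(\sigma,\mu(t'))$ in the integral, set
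$$\Phi(t,\sigma)=\frac{\chi(0,t,\sigma)}{\chi(0,t_0,\sigma)}\exp\int_{t_0}^t\big(k^2+\tfrac43g_0\big)\,dt',\qquad\text{so that}\quad\frac{\Phi_t}\Phi=r-2kp-p^2.$$
The functions
\begin{align}\label{three}
\Phi,\qquad(k+\mu)p\,\Phi,\qquad(r-p^2)\Phi
\end{align}
are linear combinations of $\chi,\chi_x,\chi_{xx}$ at $x=0$ with analytic coefficients. They are therefore continuous on $D_1$ and analytic inside, regardless of zeros of $\chi$. The vector $(\chi,K^{-1}\chi_x,K^{-2}\chi_{xx})$ at $x=0$ solves a linear system in $t$ with coefficients $O(K^2)$. Hence the functions \eqref{three} are bounded by $C\exp(C|\sigma|^{4/3})$.

On $\Gamma_1$, they equal $1+O(\delta)$, $O(\delta)$, and $O(\delta)$, respectively. They are also bounded on the real axis, by Lemma \ref{decaylemma}$(b)$ and $k(\sigma,\mu)-k(\sigma,1)=O(K^{-1})$. The upper and lower halves of $D_1$ are asymptotically quadrants, and $\frac43<2$. The Phragm\'en--Lindel\"of principle thus shows that the functions are bounded in $D_1$. By the maximum principle for bounded functions, the estimates on $\Gamma_1$ hold throughout $D_1$. So $|\Phi-1|\leq\frac12$, and \eqref{GR1} holds at time $t$. Its constant comes from $\Gamma_1$ alone, so the step can be repeated.
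\end{proof}

\section{The Dirichlet-to-Neumann map}

\subsection{Estimates of $\mathcal F$}

\begin{lemma}[Bounds on $\mathcal F$]\label{Flemma}
Let $g,\tilde g\in\mathcal G_\epsilon$, and let $h,\tilde h$ be continuous with $|h|,|\tilde h|\leq\delta$, where $\epsilon\leq\delta\leq\delta_0$. Then $\mathcal F[g,h]$ is real and continuous, and
\begin{align}
|\mathcal F[g,h](t)|&\leq C\epsilon+C\delta^2,\label{F1}\\
|\mathcal F[g,h](t)-\mathcal F[\tilde g,\tilde h](t)|&\leq C[g-\tilde g]^1_t+C\delta[h-\tilde h]_t.\label{F2}
\end{align}
\end{lemma}
\begin{proof}
Since $|\hat u(t-\tau)|\leq\epsilon\tau$ and $\gamma\leq\mu_-^2$, the terms of \eqref{closed} other than $Q_j$ satisfy both estimates.

Let $\sigma\in\Gamma_2$, $t'=t-\tau$, $\mu=\mu(t)$, $\mu'=\mu(t')$, and write $k(y)$ for $k(\sigma,y)$. Lemma \ref{rootlemma}$(a)$ and the identity $\frac23\hat u=\mu^2-\mu'^2$ give
$$\hat p=p^\flat(t')+\int_\mu^{\mu'}\frac{2y\,dy}{k(y)+y},\qquad W=k(\mu)p^\flat(t')+\int_\mu^{\mu'}\frac{k(\mu)-k(y)-y}{k(y)+y}\,2y\,dy .$$
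Both integrands, and their $\mu$-derivatives, are $O(K^{-1})$. On $\Gamma_2$, Lemma \ref{riclemma} gives $K|p^\flat|+|r^\flat|\leq C\delta/K$. Hence the vector
$$\mathbf y=(K\hat p,\ KW,\ Kr,\ \hat u,\ \hat v,\ g_1)(t')$$
satisfies $|\mathbf y|\leq C\delta(1+\tau)$. By Lemma \ref{riclemma}$(b)$, we also have $|\mathbf y-\tilde{\mathbf y}|\leq Ce^{\gamma\tau}E$, where $E:=[g-\tilde g]^1_t+[h-\tilde h]_t$.

By \eqref{Ndef}, $KR_\pm$ is a polynomial of degree at most four in $\mathbf y$ without constant or linear terms. Its coefficients are bounded together with their $\mu$-derivatives. Therefore
\begin{align}\label{Rbound}
|R_\pm|\leq C\delta^2(1+\tau)^4K^{-1},\qquad|R_\pm-\tilde R_\pm|\leq C\delta(1+\tau)^4e^{\gamma\tau}K^{-1}E .
\end{align}
The kernel $\nu_\pm^je^{s_\pm\tau}\partial_\sigma z_\pm$ and its $\mu$-derivative are $O((1+\tau)K^{1/2}e^{-4\gamma K^2\tau})$. Integration in $\tau$ gains a factor $K^{-2}$, and $K^{-5/2}\asymp\langle|\sigma|\rangle^{-5/3}$ is integrable on $\Gamma_2$. So $|Q_j|\leq C\delta^2$ and $|Q_j-\tilde Q_j|\leq C\delta E$.

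Continuity follows by dominated convergence. Complex conjugation reverses $\Gamma_2$ and exchanges $k_+$ and $k_-$, so $Q_j$ is real.
\end{proof}

\subsection{Derivation of the closed system}

\begin{proposition}[The boundary values solve the closed system]\label{closureprop}
Under the assumptions of Proposition \ref{globalrel},
$$|h(t)-\mathcal F[g,h](t)|\leq C\epsilon e^{-\gamma t},\qquad1\leq t\leq T'.$$
\end{proposition}
\begin{proof}
Fix $t$ and $\mu=\mu(t)$. In \eqref{roots}, allow $|\re\beta|<\frac{2\pi}3$. The map $\beta\mapsto\sigma$ is then two-to-one, and $\beta\mapsto-\beta$ exchanges $k_+$ and $k_-$. We may thus regard each pair of quantities with subscripts $\pm$ as one function of $\beta$, and drop the subscript. In terms of $\alpha=\beta+\frac\pi{12}$,
\begin{align}\label{zeta}
\zeta:=\nu+\sqrt3\,c=2\sqrt6\,\mu\cos\alpha,\qquad z=2\sqrt6\,\mu\sin\alpha,\qquad s=2\sqrt3\,\mu^2\cos2\alpha=\frac{\zeta^2-12\mu^2}{2\sqrt3}.
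\end{align}
Let $S$ be the set of $\alpha$ with $\sigma\in D_1\cup D_2$. By Lemma \ref{rootlemma}, $S$ lies in the strip $|\re\alpha|<\frac\pi2$, where $\re\zeta>0$. Its positively oriented boundary consists of the two lifts of $\Gamma_2$. We have $\re s\leq-K^2/C$ on $\partial S$, and also between $\partial S$ and the boundary of the strip, where we read $K$ as $\cosh\im\alpha$.

\emph{Step 1: Cauchy's theorem.} Define $G(\alpha)=r-(k+c)\hat p-\hat u$ at time $t'=t$, using $(n,r)$ over $D_1$ and $(n^\flat,r^\flat)$ over $D_2$. This function is bounded and sectionally analytic in $S$. By \eqref{GR2}, its jump over $\Gamma_1$ is $O(\epsilon e^{-\gamma Kt})$. Let $E_\eta=e^{-\eta\sqrt{1+\zeta}}$ with $\eta>0$. For $t\geq1$ and $j=0,1$, Cauchy's theorem gives
\begin{align}\label{cauchy}
\Big|\int_{\partial S}\nu^jGE_\eta\,dz\Big|\leq C\epsilon\int_{\Gamma_1}K^{1/2}e^{-\gamma Kt}|d\sigma|\leq C\epsilon e^{-\gamma t}.
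\end{align}
On $\partial S$, equation \eqref{Geq} yields $G=G^f+G^R$, where
$$G^f=\int_0^\infty e^{s\tau}f(t-\tau)\,d\tau,\qquad G^R=\int_0^\infty e^{s\tau}R(t-\tau)\,d\tau .$$
By \eqref{Rbound} and dominated convergence, the contribution of $G^R$ to the integral in \eqref{cauchy} tends to $\frac{2\pi i}{\sqrt3}Q_j(t)$ as $\eta\to0$.

\emph{Step 2: Reduction of the linear term.} The function $G^f$ is analytic and polynomially bounded between $\partial S$ and the lines $\re\alpha=\pm\frac\pi2$, so we move the contour to these lines. The reflection $\alpha\mapsto-\alpha$ exchanges them, fixes $\zeta$ and $s$, and changes the sign of $z$. On the lines, $\zeta=i\xi$ with $\xi\in\R$, and $z\,dz=-\zeta\,d\zeta$. Therefore
$$\int_{\partial S}\nu^jG^fE_\eta\,dz=\frac i3\int_\R\zeta H_jE_\eta\,d\xi,\qquad H_j:=\frac3z\big((\nu^jG^f)(\alpha)-(\nu^jG^f)(-\alpha)\big).$$
Substituting $\nu=\frac12(\zeta+z)$ and $c=\frac1{2\sqrt3}(\zeta-z)$ into $f$, we find
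$$\tfrac3z\big(f(\alpha)-f(-\alpha)\big)=\zeta\hat u+g_1+\sqrt3\,\hat v,\qquad\tfrac3z\big((\nu f)(\alpha)-(\nu f)(-\alpha)\big)=\sqrt3\,s\hat u+\zeta g_1+h_1 .$$
We integrate the term $s\hat u$ by parts in $\tau$ and use $\hat u(t)=0$. This gives
$$H_j=\int_0^\infty e^{s\tau}(\zeta A_j+B_j)(t-\tau)\,d\tau,$$
where
$$(A_0,B_0)=(\hat u,\ g_1+\sqrt3\,\hat v),\qquad(A_1,B_1)=(g_1,\ h_1+\sqrt3\,g_0').$$

\emph{Step 3: Evaluation.} The functions $A_j,B_j$ are bounded, and smooth near $t$. Hence
$$Z_j:=\zeta H_j+2\sqrt3\,A_j(t)+\frac{2\sqrt3\,B_j(t)}{1+\zeta}=O(\xi^{-2}),\qquad\xi\to\pm\infty.$$
The two added terms, multiplied by $E_\eta$, integrate to zero by Cauchy's theorem in $\re\zeta>0$. So $\int\zeta H_jE_\eta\,d\xi\to\int Z_j\,d\xi$ as $\eta\to0$, and we may compute the last integral as a principal value.

The part of $\zeta H_j$ containing $B_j$ is odd in $\xi$, and the principal value of $\int(1+i\xi)^{-1}d\xi$ is $\pi$. By \eqref{zeta}, the terms of $Z_j$ containing $A_j$ add up to
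$$\int_0^\infty e^{s\tau}(2\sqrt3A_j'+12\mu^2A_j)(t-\tau)\,d\tau.$$
Performing the Gaussian integral in $\xi$, we obtain $\int Z_j\,d\xi=2\sqrt3\,\pi(\mathcal D_\mu A_j+B_j)(t)$. Thus \eqref{cauchy} becomes
$$|\mathcal D_\mu A_j+B_j+Q_j|(t)\leq C\epsilon e^{-\gamma t}.$$
Since $\hat v(t)=h_0(t)$, this is the claim.
\end{proof}

\begin{proposition}[A priori bound on the boundary values]\label{hbound}
We have $|h|\leq C\epsilon$ on $(-\infty,T)$.
\end{proposition}
\begin{proof}
The bound holds for $t\leq1$ by Lemma \ref{locallemma}. Suppose $|h|\leq M\epsilon\leq\delta_0$ up to time $T'$, with $M\geq1$. Proposition \ref{closureprop} and \eqref{F1} give $|h|\leq C\epsilon+CM^2\epsilon^2$ up to time $T'$, with $C$ independent of $M$. Choosing $M$ large and then $\epsilon$ small, we improve the hypothesis to $|h|\leq M\epsilon/2$. The result follows by continuity.
\end{proof}

In particular, Propositions \ref{globalrel} and \ref{closureprop} hold on $[0,T)$ with $\delta=C\epsilon$.

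\section{The solution in the interior}

\subsection{The Miura variables}
Fix $\sigma_0=\sqrt2\,\mu_-^{3/2}$, so that $\lambda=2\mu_-^3-2\in(-2,0)$. For $\mu\in[\mu_-,\mu_+]$, the polynomial $P$ then has real roots
$$k_1\leq-\sqrt3\,\mu,\qquad0\leq k_2<\mu<k_3=k(\sigma_0,\mu).$$
Let $m_\infty$ and $n_\infty$ be the values of $k_1$ and $k_3$ at $\mu=1$, and let $\chi=\chi(\cdot,\cdot,\sigma_0)$.

The substitution $(t,v,\lambda)\mapsto(-t,-v,-\lambda)$ turns \eqref{laxchi} into \eqref{laxpsi}, and the proofs of Lemmas \ref{jostlemma} and \ref{decaylemma} do not use the direction of time. Applied with $k=-m_\infty>1$, they give a solution $\psi$ of \eqref{laxpsi} that behaves like $e^{m_\infty x}$. Where $\psi\chi\neq0$, we put
$$m=\psi_x/\psi,\qquad n=-\chi_x/\chi.$$
Then $n$ satisfies \eqref{neq}, and
\begin{align}\label{meq}
m_{xx}=-3mm_x-m^3-2Um-u_x-v+\lambda,\qquad m_t=(m^2+m_x+\tfrac43u)_x .
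\end{align}
The expression $\psi_{xx}\chi-\psi_x\chi_x+\psi\chi_{xx}+2U\psi\chi$ is independent of $x$ and tends to zero at infinity. Dividing by $\psi\chi$, we obtain the Miura transformation
\begin{align}\label{miura}
2u=3-m_x+n_x-(m^2+mn+n^2).
\end{align}
With $m_1=m-m_\infty$, $n_1=n-n_\infty$, and $\varrho=m_1^2+m_1n_1+n_1^2\geq0$, it reads
\begin{align}\label{rho}
\varrho=-2u-(m_1-n_1)_x-b_1m_1-b_2n_1
\end{align}
for two constants $b_1,b_2$.

\begin{lemma}[Absence of zeros]\label{nozeros}
The functions $\psi,\chi$ have no zeros on $\R_+\times[0,T)$, and $\int_0^\infty\varrho\,dx\leq C(1+t)$. At $x=0$, the functions $m,n$ and their derivatives $\partial_x,\partial_t,\partial_x\partial_t$ are bounded by $C$.
\end{lemma}
\begin{proof}
Let $T_1\leq T$ be maximal such that there are no zeros for $t<T_1$. By Lemmas \ref{jostlemma} and \ref{decaylemma}$(a)$, $T_1>0$. Let $t<T_1$.

At $x=0$, \eqref{GR1} gives $n=k_3+O(\epsilon)$ and $r=n_x=O(\epsilon)$, and \eqref{ric} bounds $n_t$ and $r_t$. Eliminating $m_x$ and $n_{xx}$ from the second equation in \eqref{meq} by means of \eqref{miura} and \eqref{neq}, we get
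$$m_t=m(mn+n^2-n_x)+\tfrac13u_x-v+\lambda .$$
Hence $y=m(0,t)-k_1(\mu(t))$ satisfies
\begin{align}\label{yeq}
y_t=k_3\,y\,(y+k_1-k_2)+\mathsf e .
\end{align}
Here $\mathsf e$ is a smooth function of $(y,\mu,n-k_3,r,g_0',g_1,h_0)$ that vanishes when its last five arguments do. Since $k_3(k_2-k_1)\geq\sqrt3\,\mu_-^2$ and $y(0)=O(\epsilon)$, we have $y=O(\epsilon)$. Together with \eqref{miura} and its $t$-derivative, this gives all the boundary bounds.

By \eqref{rho}, \eqref{meq}, and \eqref{neq},
$$\varrho_t=-\Big(2v+(m-n)_t+b_1(m^2+m_x+\tfrac43u)+b_2(n^2-n_x+\tfrac43u)\Big)_x .$$
The flux is bounded at $x=0$ and tends to a fixed constant at infinity, by Lemma \ref{decaylemma}$(a)$. Since $\int\varrho\,dx\leq C$ at $t=0$, we obtain $\int\varrho\,dx\leq C(1+t)$.

Suppose $T_1<T$. Take $T'\in(T_1,T)$, and let $X_0$ be as in Lemma \ref{decaylemma}$(a)$ for both $\psi$ and $\chi$. The bound on $\varrho$ shows that $\int_0^{X_0}(|m|+|n|)\,dx$ is bounded for $t<T_1$. So $|\psi|$ and $|\chi|$ are bounded below on $[0,X_0]\times[0,T_1]$. By continuity, there are no zeros up to a later time, which is a contradiction.
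\end{proof}

The next lemma controls the negative term in the energy.

\begin{lemma}[The cubic term]\label{cubiclemma}
Let $w=e^{-bx}$ with $0\leq b\leq1$, and let $\eta>0$. For $t<T$,
$$\int_0^\infty u^3w\,dx\leq\eta\int_0^\infty(u^2+u_x^2)w\,dx+C_\eta+C_\eta\Big(\int_0^\infty\varrho\,w^{1/5}dx\Big)^5 .$$
\end{lemma}
\begin{proof}
Put $u_+=\max(u,0)$, $Z=\int u_+^3w$, and $Y=\int(u^2+u_x^2)w$. Integrating the derivative of $u_+^{5/2}w$ gives $\sup u_+w^{2/5}\leq C(ZY)^{1/5}$. By \eqref{rho}, we have $2u\leq-(m_1-n_1)_x+C\varrho^{1/2}$. Multiply by $u_+^2w$ and integrate by parts. The boundary term is bounded, so
$$Z\leq C+C\int\varrho^{1/2}u_+(|u_x|+u_+)w\leq C+C\Big(\int\varrho\,w^{1/5}\Big)^{1/2}Z^{1/5}Y^{7/10}.$$
Young's inequality with exponents $10$, $5$, and $\frac{10}7$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{globalth}}
The energy $\mathcal E=\int_0^\infty(v^2+4u^2+\frac13u_x^2-\frac89u^3)\,dx$ satisfies
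$$\mathcal E'(t)=-2(v\Pi)(0,t)-\tfrac23g_1g_0',$$
which is bounded by Proposition \ref{hbound}. Lemmas \ref{nozeros} and \ref{cubiclemma} with $b=0$ give $\|u(t)\|_{H^1}^2\leq C(1+t)^5$. By Lemma \ref{locallemma}, $T=\infty$. The bound on $h$ is Proposition \ref{hbound}. \qed

\subsection{Proof of Theorem \ref{DNth}}
For small $\delta_0$ and smaller $\epsilon_0$, Lemma \ref{Flemma} shows that $h\mapsto\mathcal F[g,h]$ is a contraction on the set of continuous functions with $|h|\leq\delta_0$. It also preserves a ball of radius $C\epsilon$. This proves $(i)$. Translation invariance and $\Lambda0=0$ follow from uniqueness.

The function $t\mapsto e^{\gamma t}[f]_t$ is nondecreasing for any $f$. So \eqref{F2} implies
$$[\Lambda g-\Lambda\tilde g]_t\leq C[g-\tilde g]^1_t+\tfrac12[\Lambda g-\Lambda\tilde g]_t,$$
which gives $(ii)$.

For the boundary values $h$ of the solution, Proposition \ref{closureprop} and \eqref{F2} yield
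$$|h-\Lambda g|(t)\leq C\epsilon e^{-\gamma t}+\tfrac12[h-\Lambda g]_t,\qquad t\geq1.$$
The same inequality holds for $t\leq1$, because $h$ and $\Lambda g$ are $O(\epsilon)$. Hence $[h-\Lambda g]_t\leq C\epsilon e^{-\gamma t}$ for all $t\in\R$, which proves $(iii)$. \qed

\subsection{Uniform local bounds}
Let $q=m-e^{2\pi i/3}n$. Then $|q|^2=m^2+mn+n^2$. Eliminating $u$ from the evolution equations for $m$ and $n$ by \eqref{miura} gives the modified Boussinesq equation
\begin{align}\label{qeq}
i\sqrt3\,q_t+q_{xx}+(\bar q^2)_x=0 .
\end{align}

\begin{lemma}[Bounds on compact intervals]\label{localbounds}
For each $X>0$ and all $t\geq1$,
$$\|q(t)\|_{H^1(0,X)}^2+\int_t^{t+1}\|q(t')\|^2_{H^2(0,X)}\,dt'\leq C_X .$$
\end{lemma}
\begin{proof}
Let $w=e^{-bx}$ with $b\in\{\frac15,1\}$, and put $I_0=\int uw$, $I_1=\int vw$, $I_2=\int u^2w$. Since all four boundary values are bounded,
\begin{align}\label{moments}
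I_0'=bI_1+O(1),\qquad I_1'=b\big(4-\tfrac13b^2\big)I_0-\tfrac43bI_2+O(1),\qquad I_0^2\leq I_2/b .
\end{align}
Let $\vartheta$ be a cutoff in time, equal to $1$ on $[t,t+1]$ and supported in $[t-1,t+2]$. Testing the second equation against $\vartheta^4$ and using the first, we get
$$\int I_2\vartheta^4\leq C+C\int|I_0|\vartheta^2\leq C+C\Big(\int I_2\vartheta^4\Big)^{1/2}.$$
So $\int_t^{t+1}I_2\leq C$. By \eqref{moments}, $I_0$ is then bounded in $L^2(t,t+1)$ and $I_1'$ in $L^1(t,t+1)$. The first equation in \eqref{moments} now bounds $I_1$, and hence $I_0$, pointwise. Integrating \eqref{rho} against $w$ gives $\int\varrho w\leq C+C\int\varrho^{1/2}w$. Thus
\begin{align}\label{rhobound}
\int_0^\infty\varrho\,e^{-x/5}dx\leq C,\qquad t\geq0,
\end{align}
where we use Lemma \ref{nozeros} for $t\leq1$.

Now let $w=e^{-x}$. The identity $(uv)_t=\big(\frac12v^2+\frac12u_x^2+2u^2-\frac89u^3-\frac16(u^2)_{xx}\big)_x$, together with Lemma \ref{cubiclemma} and \eqref{rhobound}, gives
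$$\frac d{dt}\int uvw\geq\frac14\int(v^2+u_x^2+u^2)w-C .$$
Multiply by $\vartheta^2$, integrate by parts in time, and use the Cauchy--Schwarz inequality and the bound on $I_2$. This shows that
\begin{align}\label{smoothing}
\int_t^{t+1}\!\!\int_0^\infty(v^2+u_x^2+u^2)e^{-x}\,dx\,dt'\leq C .
\end{align}

On $(0,X)$, the functions $m,n$ are bounded in $L^2$ by \eqref{rhobound}. The Gagliardo--Nirenberg inequality gives $\|mm_x\|_{L^2}+\|m^3\|_{L^2}\leq C_X(1+\|m\|_{H^2}^{3/4})$, and likewise for $n$. The first equations in \eqref{meq} and \eqref{neq} therefore imply
$$\|q\|_{H^2(0,X)}\leq C_X\big(1+\|u\|_{H^1(0,X)}+\|v\|_{L^2(0,X)}\big).$$
By \eqref{smoothing} and \eqref{qeq}, $q$ is bounded in $L^2_tH^2_x\cap H^1_tL^2_x$ on $(0,X)\times(t,t+1)$. This space embeds in $C_tH^1_x$.
\end{proof}

\subsection{Proof of Theorem \ref{interiorth}}
In this proof, a tilde refers to the second solution, shifted in time by $t_*$. Note that $\Delta(t')\leq e^{\gamma(t-t')}\Delta(t)$ for $t'\leq t$.

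\emph{Step 1: The Cauchy data.} By Theorem \ref{DNth} and its proof, $[h-\tilde h]_t\leq C\Delta(t)$. Lemma \ref{riclemma}$(b)$ and \eqref{GR2} give $|p-\tilde p|+|r-\tilde r|\leq C\Delta(t)$ on $\Gamma_1$. These differences are bounded and analytic in $D_1$, so the estimate holds at $\sigma_0$. Equation \eqref{yeq} is damped at a rate larger than $\frac32\gamma$, and hence $|y-\tilde y|\leq C\Delta(t)$. Using \eqref{ric}, \eqref{yeq}, and \eqref{miura}, we conclude that $f:=q-\tilde q$ satisfies
\begin{align}\label{cauchydata}
(|f|+|f_x|+|f_t|+|f_{xt}|)(0,t)\leq C\Delta(t).
\end{align}

\emph{Step 2: A Carleman estimate.} Let $\mathcal P=i\sqrt3\,\partial_t+\partial_x^2$, $L=(X+3)^2$, and $\varphi=(x-X-3)^2-L(t-t_0)^2$. For $\kappa>0$, we have $e^{\kappa\varphi}\mathcal Pe^{-\kappa\varphi}=\mathcal P_1+\mathcal P_2$, where
$$\mathcal P_1=i\sqrt3\,\partial_t+\partial_x^2+\kappa^2\varphi_x^2,\qquad\mathcal P_2=-i\sqrt3\,\kappa\varphi_t-2\kappa\varphi_x\partial_x-2\kappa .$$
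The first operator is symmetric and the second is antisymmetric. Their commutator is
$$[\mathcal P_1,\mathcal P_2]=-8\kappa\partial_x^2+8\kappa^3\varphi_x^2-6L\kappa.$$
Let $\Psi\in L^2_tH^2_x\cap H^1_tL^2_x$ have compact support in $x\leq X+2$, where $|\varphi_x|\geq2$. For large $\kappa$, with norms in $L^2(\R^2)$,
\begin{align}\label{carleman}
\kappa\|\Psi_x\|^2+\kappa^3\|\Psi\|^2\leq\big\langle[\mathcal P_1,\mathcal P_2]\Psi,\Psi\big\rangle\leq\|(\mathcal P_1+\mathcal P_2)\Psi\|^2 .
\end{align}

\emph{Step 3: Propagation.} Let $t_0\in[t,t+1]$, $\Delta=\Delta(t+3)$, and $f_0=f-f(0,\cdot)-xf_x(0,\cdot)$. By \eqref{qeq}, \eqref{cauchydata}, and Lemma \ref{localbounds},
$$|\mathcal Pf_0|\leq C_X|f_{0x}|+B(|f_0|+\Delta)\qquad\text{on }(0,X+2)\times(t_0-2,t_0+2),$$
where $B$ is bounded by $C_X$ in $L^\infty_tL^2_x$. Choose a cutoff $\vartheta$ that equals $1$ for $x\leq X+1$ and $|t'-t_0|\leq1$, and is supported in $x<X+2$, $|t'-t_0|<2$. Since $f_0=f_{0x}=0$ at $x=0$, we may extend $\Psi=e^{\kappa\varphi}\vartheta f_0$ by zero to $x<0$ and apply \eqref{carleman}.

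The terms containing $f_{0x}$ and $Bf_0$ contribute at most $C_X(\|\Psi_x\|+\kappa\|\Psi\|)$ to $\|(\mathcal P_1+\mathcal P_2)\Psi\|$, and are absorbed for large $\kappa$. For $x\geq0$, we have $\varphi\leq L$ on the support of $\vartheta$, and $\varphi\leq4$ on the support of its derivatives. On the rectangle $\mathcal R=\{0\leq x\leq X,\ |t'-t_0|\leq L^{-1/2}\}$, we have $\varphi\geq8$. Therefore
$$\|f_0\|_{L^2(\mathcal R)}\leq C_X\big(e^{(L-8)\kappa}\Delta+e^{-4\kappa}\big)\qquad\text{for all large }\kappa.$$
For small $\Delta$, choose $\kappa$ so that $e^{-(L-4)\kappa}=\Delta$. This gives $\|f\|_{L^2(\mathcal R)}\leq C_X\Delta^{4/(L-4)}$. For other values of $\Delta$, this bound follows from Lemma \ref{localbounds}.

Finitely many such rectangles cover $[0,X]\times[t,t+1]$. By \eqref{miura}, $|u-\tilde u|\leq C_X(|f|+|f_x|)$ there. The inequality $\|f\|_{C^1}\leq C_X\|f\|_{L^2}^{1/4}\|f\|_{H^2}^{3/4}$ on $(0,X)$, H\"older's inequality, and Lemma \ref{localbounds} now give the theorem with $\theta_X=2/(L-4)$. \qed

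\subsection{Proof of Corollary \ref{percor}}
If $g=\tilde g$ for large $t$, then $[g-\tilde g]^1_t=O(e^{-\gamma t})$, and so $h-\Lambda\tilde g=O(e^{-\gamma t})$ by Theorem \ref{DNth}. By part $(ii)$ of that theorem, $\Lambda\tilde g$ inherits the periods of $\tilde g$, and each common $\eta$-almost period of $\tilde g$ and $\tilde g'$ is a $C\eta$-almost period of $\Lambda\tilde g$. This proves the statements on boundary values in $(i)$ and $(ii)$. Part $(iii)$ follows from $|\Lambda g(t)|\leq C[g]^1_t=O(t^{-N})$.

For periodic data, apply Theorem \ref{interiorth} with $\tilde u=u$ and $t_*=j\tau_0$. Then $\Delta(t)=O(e^{-\gamma t})$ uniformly in $j\in\mathbb N$. So $u(\cdot,\cdot+j\tau_0)$ is a Cauchy sequence in $L^2_tL^\infty_x$ on every bounded rectangle. Its limit $u^{\rm per}$ is $\tau_0$-periodic and obeys the stated estimate. It is a distributional solution because the squares converge in $L^1_{\rm loc}$. Applying Theorem \ref{interiorth} with $t_*=0$ to two solutions shows that the limit depends only on $g^{\rm per}$. \qed

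\begin{thebibliography}{99}
\small
\bibitem{AM} S. Agarwal and D. Mantzavinos, The ``good'' Boussinesq equation on the half-line with Robin boundary conditions, arXiv:2605.14335.
\bibitem{AK} D. C. Antonopoulou and S. Kamvissis, On the Dirichlet to Neumann problem for the 1-dimensional cubic NLS equation on the half-line, \emph{Nonlinearity} \textbf{28} (2015).
\bibitem{BF} J. L. Bona and A. S. Fokas, Initial-boundary-value problems for linear and integrable nonlinear dispersive partial differential equations, \emph{Nonlinearity} \textbf{21} (2008), T195--T203.
\bibitem{BL} J. L. Bona and J. Lenells, The KdV equation on the half-line: time-periodicity and mass transport, arXiv:1906.05053.
\bibitem{BPS} J. L. Bona, W. G. Pritchard, and L. R. Scott, An evaluation of a model equation for water waves, \emph{Philos. Trans. Roy. Soc. London A} \textbf{302} (1981), 457--510.
\bibitem{BSZ} J. L. Bona, S. M. Sun, and B.-Y. Zhang, Forced oscillations of a damped Korteweg--de Vries equation in a quarter plane, \emph{Commun. Contemp. Math.} \textbf{5} (2003), 369--400.
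\bibitem{B} J. Boussinesq, Th\'eorie des ondes et des remous qui se propagent le long d'un canal rectangulaire horizontal, \emph{J. Math. Pures Appl.} \textbf{17} (1872), 55--108.
\bibitem{BFS} A. Boutet de Monvel, A. S. Fokas, and D. Shepelsky, Analysis of the global relation for the nonlinear Schr\"odinger equation on the half-line, \emph{Lett. Math. Phys.} \textbf{65} (2003), 199--212.
\bibitem{CLMiura} C. Charlier and J. Lenells, Miura transformation for the ``good'' Boussinesq equation, arXiv:2301.07620.
\bibitem{CL} C. Charlier and J. Lenells, The ``good'' Boussinesq equation on the half-line: a Riemann-Hilbert approach, arXiv:2603.11951.
\bibitem{CT} E. Compaan and N. Tzirakis, Well-posedness and nonlinear smoothing for the ``good'' Boussinesq equation on the half-line, \emph{J. Differential Equations} \textbf{262} (2017), 5824--5859.
\bibitem{C} W. A. Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Math. 629, Springer, 1978.
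\bibitem{F1997} A. S. Fokas, A unified transform method for solving linear and certain nonlinear PDEs, \emph{Proc. Roy. Soc. London A} \textbf{453} (1997), 1411--1443.
\bibitem{F2005} A. S. Fokas, The generalized Dirichlet-to-Neumann map for certain nonlinear evolution PDEs, \emph{Comm. Pure Appl. Math.} \textbf{58} (2005), 639--670.
\bibitem{FL} A. S. Fokas and J. Lenells, The unified method: I. Non-linearizable problems on the half-line, arXiv:1109.4935.
\bibitem{FG} A. P. Fordy and J. Gibbons, Factorization of operators. II, \emph{J. Math. Phys.} \textbf{22} (1981), 1170--1175.
\bibitem{G} A. Gr\"unrock, On the Cauchy- and periodic boundary value problem for a certain class of derivative nonlinear Schr\"odinger equations, preprint, 2000.
\bibitem{HM} A. A. Himonas and D. Mantzavinos, The ``good'' Boussinesq equation on the half-line, \emph{J. Differential Equations} \textbf{258} (2015), 3107--3160.
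\bibitem{I} V. Isakov, Carleman type estimates in an anisotropic case and applications, \emph{J. Differential Equations} \textbf{105} (1993), 217--238.
\bibitem{KL} V. K. Kalantarov and O. A. Ladyzhenskaya, The occurrence of collapse for quasilinear equations of parabolic and hyperbolic types, \emph{J. Soviet Math.} \textbf{10} (1978), 53--70.
\bibitem{KPST} T. Kappeler, P. Perry, M. Shubin, and P. Topalov, The Miura map on the line, \emph{Int. Math. Res. Not.} (2005), 3091--3133.
\bibitem{K} T. Kato, On the Cauchy problem for the (generalized) Korteweg--de Vries equation, \emph{Adv. Math. Suppl. Stud.} \textbf{8} (1983), 93--128.
\bibitem{LF2012} J. Lenells and A. S. Fokas, The unified method: II. NLS on the half-line with $t$-periodic boundary conditions, arXiv:1109.4936.
\bibitem{LF2015} J. Lenells and A. S. Fokas, The nonlinear Schr\"odinger equation with $t$-periodic data: II. Perturbative results, arXiv:1412.0306.
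\bibitem{MMH} Y. Mao, D. Mantzavinos, and M. A. Hoefer, Long-time asymptotics and the radiation condition for linear evolution equations on the half-line with time-periodic boundary conditions, arXiv:2307.14670.
\bibitem{MP} E. Mitidieri and S. I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, \emph{Proc. Steklov Inst. Math.} \textbf{234} (2001).
\bibitem{S} R. L. Sachs, On the blow-up of certain solutions of the ``good'' Boussinesq equation, \emph{Appl. Anal.} \textbf{36} (1990), 145--152.
\bibitem{SSR} A. L. Sakhnovich, L. A. Sakhnovich, and I. Ya. Roitberg, \emph{Inverse Problems and Nonlinear Evolution Equations}, De Gruyter, 2013.
\bibitem{TF} P. A. Treharne and A. S. Fokas, The generalized Dirichlet to Neumann map for the KdV equation on the half-line, arXiv:nlin/0610029.
\bibitem{UZ} M. Usman and B.-Y. Zhang, Forced oscillations of a class of nonlinear dispersive wave equations and their stability, \emph{J. Syst. Sci. Complex.} \textbf{20} (2007), 284--292.
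\bibitem{X} R. Xue, The initial-boundary-value problem for the ``good'' Boussinesq equation on the half line, \emph{Nonlinear Anal.} \textbf{69} (2008), 647--682.
\bibitem{Z} V. E. Zakharov, On stochastization of one-dimensional chains of nonlinear oscillators, \emph{Soviet Phys. JETP} \textbf{38} (1974), 108--110.
\end{thebibliography}

\end{document}
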